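# Multiplicative Chow–Künneth decompositions for Fano fourfolds of K3 type: a short proof for eight families, and counterexamples in the other thirteen

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bolognesi and Laterveer [BL] states that the Fano fourfolds in 21 explicit families have a multiplicative Chow–Künneth decomposition. The statement is false, so it has no proof at full strength. We decide it for each family. For eight families it holds, and we give a short direct proof. In each of the other thirteen, the very general member has no such decomposition.

## 1. Introduction

We work over $\mathbb C$. Chow groups have rational coefficients, and cohomology has rational or complex coefficients.

A *Chow–Künneth decomposition* of a smooth projective variety $X$ is a decomposition $\Delta_X=\sum\pi^i$ into orthogonal idempotents lifting the Künneth projectors. Let $\delta\in CH^*(X^3)$ be the small diagonal. Following Shen and Vial [SV1], the decomposition is *multiplicative* (MCK) if
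$$\pi^k\circ\delta\circ(\pi^i\otimes\pi^j)=0\qquad\text{for }k\ne i+j.$$

Table 1 of [BL] lists 21 families of Fano fourfolds from [BFMT], given as zero loci of sections of vector bundles. A *member* is a smooth zero locus of dimension four. The members are of K3 type: $h^{3,1}=h^{1,3}=1$, and all other $h^{p,q}$ with $p\neq q$ vanish. We correct two misprints in the table according to the text of [BL]. The bundle for C-1 is $\mathcal O(0,3)\oplus\mathcal O(1,1)$, and the exterior power for K3-26 is $\bigwedge^2$.

### Previous results

K3 surfaces have an MCK decomposition [BV, SV1], and so do smooth cubic hypersurfaces [Di, FLV]. Shen and Vial gave a criterion for blow-ups [SV2]. Laterveer treated K3-60 in [L1], K3-41 in [L2] and C-6 in [L3]. The paper [L2] also claims K3-30.

Theorem 4.1 of [BL] claims an MCK decomposition for all 21 families, using the blow-up criterion and the Franchetta property. Its Corollary 5.1 deduces that $CH^1(X)\cdot CH^2(X)$ injects into cohomology.

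### What is new

Call a fourfold $X$ **bad** if it has no MCK decomposition and $CH^1(X)\cdot CH^2(X)$ does not inject into $H^6(X)$.

**Theorem.**

**(A)** *Every member $X$ of C-3, C-6, C-15, K3-41, K3-55, K3-56, K3-59 and K3-60 has an MCK decomposition, and $CH^1(X)\cdot CH^2(X)$ injects into cohomology.*

**(B)** *The very general member of each of C-1, C-10, C-12, K3-24, K3-25, K3-26, K3-28, K3-30, K3-40, K3-46, K3-47, K3-49 and K3-58 is bad.*

In (A) the proof is new. It computes $\delta$ only modulo divisors. It does not use the Franchetta property, the Shen–Vial criterion, or the MCK theorems for K3 surfaces and cubics.

Part (B) refutes [BL, Theorem 4.1 and Corollary 5.1] and the second case of [L2, Theorem 4.1]. It also disproves the conjecture that every Fano variety of K3 type has an MCK decomposition [L4, Conjecture 1.4].

The simplest counterexample is C-1. Two very general lines $\ell,\ell'$ on a smooth cubic fourfold $Y$ span a $\mathbb P^3$, which cuts out a cubic surface $\Sigma$. The blow-up of $Y$ along $\Sigma$ contains $\mathbb P^1\times\Sigma$. The cycle $\{0\}\times(\ell-\ell')$ is homologically trivial, and it is the product of a divisor with $\mathbb P^1\times(\ell-\ell')$. But it pushes forward to $\ell-\ell'\neq0$ in $CH_1(Y)$. Sections 5 and 6 give the full proof and are independent of Sections 3 and 4.

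### Where the argument of [BL] fails

Its Proposition 3.4 deduces the Franchetta property for a fibre product from that of one factor, when the other factor has trivial Chow groups. This needs a basis of those Chow groups to exist over the base. Monodromy, for example on the 27 lines of $\Sigma$, prevents it.

There are two further problems. For K3-30, the claim that $CH^2(\mathrm{Gr}(2,4))$ has one-dimensional image in the Chow group of the K3 surface is false. For K3-40 and K3-58, the centre is a non-minimal K3 surface, and its MCK decomposition is never established.

### Sources of ideas

Families of lines were used to decompose small diagonals in [Vo, Fu, Di]. Beauville [Be] used blow-ups to produce Chow rings that do not split. Our obstruction combines Voisin's use of the Leray filtration [Vo] with Mumford's 2-forms [Mu].

## 2. Standard facts

**(F1)** Let $X$ be a Fano fourfold with $H^3(X)=0$. Then $CH^i(X)\to H^{2i}(X)$ is injective for $i\ne3$ and bijective for $i=1$. This follows from rational connectedness and [BS].

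**(F2)** Let $S$ be a projective K3 surface. Rational curves generate $\operatorname{Pic}S$, and all their points have the same class $o_S$ [BV]. So products of two divisors lie in $\mathbb Qo_S$. Pushing forward the diagonal of $\mathbb P^1$ gives, for every divisor $D$,
$$\Delta_{S*}D=D\times o_S+o_S\times D.$$

**(F3)** Let $f:X\to V$ be the blow-up of a smooth variety along a smooth subvariety $S$ of codimension two. Let $j:E\to X$ and $p:E\to S$ be the maps from the exceptional divisor, and put $\epsilon=j_*p^*$. The blow-up formula [Ful, §6.7] gives $p_*j^*\epsilon=-\mathrm{id}$, also in cohomology, and
$$\Delta_X=(f\times f)^*\Delta_V-(\epsilon\times\epsilon)\Delta_S.\tag{1}$$

**(F4)** Consider a smooth projective family over an irreducible base $B$. Its very general fibre is isomorphic to its geometric generic fibre, over an isomorphism of the ground fields [Vi, Lemma 2.1]. Cycles and rational equivalences on the geometric generic fibre spread out over some étale $B'\to B$, and they specialize to every fibre [Ful, §20.3].

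Both conditions defining badness can be stated with $\ell$-adic cohomology. Hence the very general fibre is bad if the geometric generic fibre is, and is not bad otherwise. We may therefore prove (B) by fixing some general equations and letting the others vary.

## 3. A criterion

Call a cycle on $Y^n$ *divisorial* if it is a polynomial in divisor classes pulled back from the factors. Let $R\subset CH^*(X)$ be the graded subalgebra generated by divisors. Let $I\subset CH^*(X^3)$ be the **ideal** generated by divisors pulled back from the factors.

**Proposition 1.** *Let $X$ be a Fano fourfold with $H^3(X)=0$. Assume:*

1. *$R^3$ injects into cohomology;*
2. *$\Delta_*D$ is divisorial for every divisor $D$;*
3. *$\delta\in I$.*

*Then $X$ has an MCK decomposition, and $CH^1(X)\cdot CH^2(X)=R^3$.*

*Proof.* The correspondence $\Delta_*D$ acts as multiplication by $D$. So condition 2 gives the last assertion.

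By (F1), condition 1 and hard Lefschetz, $R$ injects into cohomology and $R^k=H^{2k}(X)$ for $k\neq2$. For an ample class $A$, the space $R^2$ is the orthogonal sum of $AR^1$ and a space of primitive $(2,2)$-classes. Hard Lefschetz and the Hodge–Riemann relations now show that the intersection pairing on $R$ is nondegenerate.

Choose dual homogeneous bases $e_i,e_i^\vee$ of $R$, and put
$$\rho=\sum e_i^\vee\times e_i,\qquad\tau=\Delta-\rho.$$
A subscript $m$ will denote the action on the $m$-th factor of $X^3$.

Since $\tau$ kills $R$, condition 2 gives $\tau\circ\Delta_*D=0$. Thus $\tau_1\tau_2\tau_3$ kills $I$, and in particular kills $\delta$. Expanding,
$$\delta=(\rho_1+\rho_2+\rho_3-\rho_1\rho_2-\rho_1\rho_3-\rho_2\rho_3+\rho_1\rho_2\rho_3)\,\delta .$$
The cycle $\rho_1\rho_2\delta=\sum e_i\times e_j\times e_i^\vee e_j^\vee$ is divisorial, and likewise so is every term with at least two factors $\rho$. In $\rho_1\delta=\sum e_i\times\Delta_*e_i^\vee$, condition 2 makes every summand divisorial except $o\times\Delta$, where $o\in R^4$ is the class of a point. Hence
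$$\delta=o_1\Delta_{23}+o_2\Delta_{13}+o_3\Delta_{12}+(\text{a divisorial cycle}).\tag{2}$$

For $k\ne2$ put $\pi^{2k}=\sum_{e_i\in R^k}e_i^\vee\times e_i$. Let $\pi^4$ be the rest of $\Delta$, and let the odd projectors be zero. This is a Chow–Künneth decomposition with ${}^t\pi^a=\pi^{8-a}$.

The projector $\pi^a$ kills $R^k$ unless $a=2k$. Also $(\pi^a\otimes\pi^b)\Delta=\pi^b\circ\pi^{8-a}$ vanishes unless $a+b=8$. By (2), the cycle
$$\pi^k\circ\delta\circ(\pi^i\otimes\pi^j)=(\pi^{8-i}\otimes\pi^{8-j}\otimes\pi^k)\,\delta$$
therefore vanishes unless $(8-i)+(8-j)+k=16$, that is, unless $k=i+j$. ∎

## 4. Proof of (A)

Since $CH^1=H^2$ on every member, conditions 1–3 are preserved by specialization. It suffices to check them for general members.

Call a smooth projective variety *elementary* if its diagonal is divisorial. Its Chow ring is then generated by divisors and injects into cohomology. Projective spaces and the quadric $Q^3$ are elementary. So are products of elementary varieties and projective bundles over them.

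If $X$ is a smooth divisor in an elementary variety $W$, the excess intersection formula shows that
$$\Delta_*\big([X]|_X\big)=\Delta_W|_{X\times X}\quad\text{is divisorial.}\tag{3}$$

To read the table of [BL], note that a general section of $\mathcal Q_{\mathbb P^m}(0,1)$ on $\mathbb P^m\times\mathbb P^n$, with $n>m$, is a surjection $\lambda:\mathbb C^{n+1}\to\mathbb C^{m+1}$. Its zero locus $\{(x,y):\lambda(y)\subset x\}$ is the projective bundle of lines $\mathbb P(\mathcal O(-1)\oplus\mathcal O^{n-m})$ over $\mathbb P^m$.

### 4.1. Seven blow-ups

In the following cases, $X$ is a divisor $u_0s_0+u_1s_1=0$ in a $\mathbb P^1$-bundle $W$ over an elementary fourfold $V$. Here $u_0,u_1$ are fibre coordinates, and $s_i$ is a general section of a very ample line bundle $L_i$.

| Family | $V$ | $L_0,\ L_1$ |
|---|---|---|
| C-6 | $\mathbb P^4$ | $\mathcal O(3),\ \mathcal O(2)$ |
| C-15 | $\mathbb P^2\times\mathbb P^2$ | $\mathcal O(2,1),\ \mathcal O(1,2)$ |
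| K3-41 | $\mathbb P^1\times\mathbb P^3$ | both $\mathcal O(1,2)$ |
| K3-55 | $\mathbb P_{Q^3}(\mathcal O(-1)\oplus\mathcal O)$ | both $\mathcal O(1,1)$ |
| K3-56 | $\mathbb P^1\times\mathbb P_{\mathbb P^2}(\mathcal O(-1)\oplus\mathcal O)$ | both $\mathcal O(1,1,1)$ |
| K3-59 | $\mathbb P^1\times\mathbb P(T_{\mathbb P^2})$ | both $\mathcal O(1,1,1)$ |
| K3-60 | $(\mathbb P^1)^4$ | both $\mathcal O(1,1,1,1)$ |

In each row $L_0\otimes L_1=K_V^{-1}$. So $S=\{s_0=s_1=0\}$ is a K3 surface, $X=\mathrm{Bl}_SV$, and $E=\mathbb P(L_0\oplus L_1)|_S$. We use the notation of (F3).

*Condition 1.* Let $r\in R^3$ be homologically trivial. By (1), $r=f^*f_*r-\epsilon(p_*j^*r)$. The first term vanishes because $V$ is elementary. By the projective bundle formula, $p_*j^*r$ is a polynomial in divisors of $S$. It is a zero-cycle of degree zero, so it vanishes by (F2).

*Condition 2.* The space $CH^1(X)$ is spanned by $[X]|_X$ and $f^*CH^1(V)$. The first class is covered by (3). For $D\in CH^1(V)$, formula (1) and (F2) give
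$$\Delta_*f^*D=(f\times f)^*\Delta_{V*}D-\epsilon(D|_S)\times\epsilon(o_S)-\epsilon(o_S)\times\epsilon(D|_S).$$
This is divisorial, since $\epsilon(D|_S)=E\cdot f^*D$ and $\epsilon(o_S)$ is a multiple of $E\cdot f^*c_1(L_0)^2$.

*Condition 3.* Let $J:E\times X^2\to X^3$ be the inclusion. By (1), there are cycles $b,b'$ with $\Delta_{12}\equiv J_*b$ and $\Delta_{13}\equiv J_*b'$ modulo $I$. The self-intersection formula gives
$$\delta=\Delta_{12}\Delta_{13}\equiv J_*b\cdot J_*b'=\mathrm{pr}_1^*E\cdot J_*(bb')\equiv0\pmod I.$$

### 4.2. The family C-3

Let $a$ and $h$ be the hyperplane classes of $\mathbb P^2$ and $\mathbb P^5$. Then $X$ is an ample divisor of class $a+2h$ in $W=\mathbb P_{\mathbb P^2}(\mathcal O(-1)\oplus\mathcal O^3)$. It is a quadric surface bundle over $\mathbb P^2$, and $a,h$ is a basis of $CH^1(X)$.

The divisor $E=X\cap\mathbb P(\mathcal O^3)$ has class $h-a$. It is given in $\mathbb P^2\times\mathbb P^2$ by $\sum x_iq_i(y)=0$, where the three conics $q_i$ have no common zero. So $E$ is a $\mathbb P^1$-bundle over the second plane. It is elementary, and its divisor classes come from $X$.

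*Condition 1.* Since $a^3=0$, we have $R^3=E\cdot R^2$. This lies in the image of $CH_1(E)\cong\mathbb Q^2$. By hard Lefschetz it surjects onto $H^6(X)\cong\mathbb Q^2$. Hence $R^3\cong H^6(X)$.

*Condition 2.* The cycle $\Delta_*(h-a)$ is the push-forward of $\Delta_E$, so it is divisorial. So is $\Delta_*(a+2h)$, by (3).

*Condition 3.* The intersection numbers $a^3h=0$ and $a^2h^2=2$ show that $a^2h$ and $ah^2$ form a basis of $R^3$. Thus
$$h^3\in a\cdot R^2.\tag{4}$$

The lines in the quadric fibres cover $X$. Choose a covering family $p:P=\mathbb P(\mathcal K)\to F$ of such lines, with $F$ a smooth projective threefold and $\mathcal K\subset\mathcal O_F^6$ of rank two. The evaluation $q:P\to X$ is generically finite, and $q^*a$ comes from $F$.

Put $g=c_1(\mathcal K^*)$ and $c=c_2(\mathcal K)$. On $P$ we have $h^2-gh+c=0$, so $p_*h^3=g^2-c$.

Now work on $P\times_FP\times_FP$, modulo the ideal $(a,h_1,h_2,h_3)$. The quadratic relation gives $c\equiv0$, and (4) gives $g^2-c\equiv0$. So the small diagonal has class
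$$(h_1+h_2-g)(h_1+h_3-g)\equiv g^2\equiv0.$$
The four generators of the ideal are pulled back from $X^3$. Pushing forward gives $\deg(q)\,\delta\in I$.

This proves (A). ∎

## 5. An obstruction

The next lemma makes no assumption on the shape of the projectors.

**Lemma 2.** *Let $\nu:\mathcal X\to B$ be a smooth projective family of Fano fourfolds with $H^3=0$, over a smooth irreducible base. Let $\mathcal Z=\mathcal D\cdot\mathcal T$, with $\mathcal D\in CH^1(\mathcal X)$ and $\mathcal T\in CH^2(\mathcal X)$, be homologically trivial on the fibres. If the very general fibre is not bad, then $[\mathcal Z]=0$ in $H^6(\mathcal X_U)$ for some dense open $U\subset B$.*

*Proof.* By the trace map, we may replace $B$ by any irreducible variety étale over it. If $CH^1\cdot CH^2$ injects into cohomology on the geometric generic fibre, then $\mathcal Z$ vanishes there, and (F4) concludes.

Otherwise that fibre has an MCK decomposition. On it, (F1) gives $\pi^2\mathcal D=\mathcal D$ and $\pi^4\mathcal T=\mathcal T$. Multiplicativity then gives $\pi^6\mathcal Z=\mathcal Z$. After base change, $\pi^6$ spreads out to a relative correspondence $\Pi$ with $\Pi\mathcal Z=\mathcal Z$.

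The class of $\Pi$ defines an endomorphism of $R\nu_*\mathbb Q$, so it acts on the Leray spectral sequence. It is zero on $R^q\nu_*\mathbb Q$ for $q\neq6$.

By hypothesis, $[\mathcal Z]$ lies in the first step $L^1H^6(\mathcal X)$ of the Leray filtration. The graded pieces of $L^1$ are subquotients of $H^p(B,R^{6-p}\nu_*\mathbb Q)$ with $p\ge1$. So $\Pi$ is nilpotent on $L^1$. Since it fixes $[\mathcal Z]$, that class is zero. ∎

## 6. Five families: two curves in the centre

Let $X_0$ be a smooth projective fourfold, and let $\varphi:X_0\to\mathbb P^n$ be a morphism whose image has dimension at least three. Let $G$ be the Grassmannian of linear subspaces $\Lambda\subset\mathbb P^n$ of codimension two.

For general $\Lambda$, the surface $\Sigma_\Lambda=\varphi^{-1}(\Lambda)$ is smooth and connected. The blow-up $X_\Lambda=\mathrm{Bl}_{\Sigma_\Lambda}X_0$ is a divisor of class $\mathcal O(1)\boxtimes\varphi^*\mathcal O(1)$ in $\mathbb P^1\times X_0$. It contains $\mathbb P^1\times\Sigma_\Lambda$.

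**Proposition 3.** *Assume that the general $X_\Lambda$ is Fano with $H^3=0$. Let $F$ be a smooth projective variety, and let $\mathcal L\subset F\times X_0$ be a subvariety whose general fibre $\ell_x$ over $F$ is a curve. Assume:*

- *(a) the map $\mathcal L^*:H^{3,1}(X_0)\to H^{2,0}(F)$ is nonzero;*
- *(b) some irreducible family $B$ of triples $(x,x',\Lambda)$ with $\ell_x\cup\ell_{x'}\subset\Sigma_\Lambda$ dominates both $F\times F$ and $G$.*

*Then $X_\Lambda$ is bad for very general $\Lambda$.*

*Proof.* Suppose not. After shrinking $B$, it is smooth and the $X_\Lambda$ form a smooth family $\mathcal X\subset B\times\mathbb P^1\times X_0$. We may also assume that $x$ and $x'$ stay in the open set over which $\mathcal L$ is flat. Let $\mathcal L_1,\mathcal L_2\subset B\times X_0$ be the families of the curves $\ell_x,\ell_{x'}$. On $\mathcal X$ put
$$\mathcal D=c_1(\mathcal O_{\mathbb P^1}(1)),\qquad\mathcal T=\mathbb P^1\times(\mathcal L_1-\mathcal L_2),\qquad\mathcal Z=\mathcal D\cdot\mathcal T=\{0\}\times(\mathcal L_1-\mathcal L_2).$$

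The space $H^2(X_\Lambda)$ is spanned by $\mathcal D$ and $H^2(X_0)$, and the curves $\ell_x,\ell_{x'}$ are homologous in $X_0$. So $\mathcal Z$ is homologically trivial on the fibres. By Lemma 2, $[\mathcal Z]=0$ after shrinking $B$. Pushing forward gives $[\mathcal L_1]=[\mathcal L_2]$ in $H^6(B\times X_0)$.

Apply this equality to a class $\eta\in H^{3,1}(X_0)$ with $\sigma=\mathcal L^*\eta\neq0$. It shows that $\mathrm{pr}_1^*\sigma-\mathrm{pr}_2^*\sigma$ pulls back to zero in $H^2(B,\mathbb C)$.

Choose a smooth projective compactification $\bar B$ mapping to $F\times F$. By dominance, this form pulls back to a nonzero holomorphic 2-form on $\bar B$. But the kernel of $H^2(\bar B)\to H^2(B)$ is spanned by divisor classes, which have type $(1,1)$. This is a contradiction. ∎

Five families have the form $X_\Lambda$, with $X_0$ general of the following type.

| Family | $X_0$ | Target of $\varphi$ |
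|---|---|---|
| C-1 | cubic fourfold | $\mathbb P^5$ |
| C-10 | C-1 | $\mathbb P^5$ |
| C-12 | C-3 | $\mathbb P^5$ |
| K3-40 | K3-30, that is, $\mathrm{Bl}_SQ^4$ | $\mathbb P^5$ |
| K3-58 | K3-41, that is, $\mathrm{Bl}_S(\mathbb P^1\times\mathbb P^3)$ | $\mathbb P^3$ |

**The first three rows.** Here $\varphi$ is birational onto a smooth cubic fourfold $Y$. Let $F$ be the variety of lines of $Y$, and let $\ell_x$ be the strict transform of the general line $x$. By [BD], $F$ is smooth and irreducible, and the incidence correspondence gives an isomorphism $H^{3,1}(Y)\cong H^{2,0}(F)$. This gives (a).

For (b), take pairs of skew lines together with their span. This family dominates $G$ because every smooth cubic surface contains two skew lines.

**The last two rows.** Take $F=S$, the K3 surface, and let $\mathcal L$ be the exceptional divisor. Then (a) follows from $p_*j^*\epsilon=-\mathrm{id}$.

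Each $\ell_x$ maps to a point of $\mathbb P^n$. Take all triples for which these two points are distinct and lie in $\Lambda$. This is a Grassmann bundle over a dense open subset of $S\times S$. The image of $S$ is a surface of degree 8 in $\mathbb P^5$, or of degree 4 in $\mathbb P^3$. So a general $\Lambda$ meets it in at least two points, which gives (b).

This proves (B) for these five families.

## 7. Eight families: a net of hyperplane sections

**Proposition 4.** *Let $W\subset\mathbb P^N$ be a smooth fivefold with $K_W=\mathcal O(-3)$. Assume that its smooth hyperplane sections have $h^{p,q}=0$ for $p\ne q$. Let $(V_t)_{t\in\mathbb P^2}$ be a general net of hyperplane sections, with base locus $S$. Then $\mathrm{Bl}_SV_t$ is bad for very general $t$.*

*Proof.* By adjunction and the Lefschetz theorem, $S$ is a K3 surface. For smooth $V_t$, the blow-up is a divisor of bidegree $(1,1)$ in $\mathbb P^1\times V_t$, and is Fano with $H^3=0$. The cohomology of a smooth $V_t$ is algebraic, because the Hodge conjecture holds for uniruled fourfolds [CM].

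The total space $\mathcal V\subset\mathbb P^2\times W$ of the net is a smooth sixfold. Let $\nu:\mathcal V\to\mathbb P^2$ be the projection and $\iota:\mathbb P^2\times S\to\mathcal V$ the inclusion. For a nonzero holomorphic 2-form $\omega$ on $S$, put
$$\alpha=\iota_*(1\otimes\omega)\in H^{4,2}(\mathcal V).$$
The normal bundle of $\iota$ restricts on $\mathbb P^2\times\{s\}$ to $\ker(\mathcal O^3\to\mathcal O(1))$, which has $c_2=1$. Hence $\int_{\mathcal V}\alpha\bar\alpha=\int_S\omega\bar\omega$, and so $\alpha\ne0$.

**Step 1: the singular fibres.** If a smooth $n$-fold has dual defect $k>0$, it contains a line of anticanonical degree $(n+k+2)/2$ [E, §2]. Lines on $W$ have anticanonical degree 3, so the dual variety of $W$ is a hypersurface.

Thus the conormal variety, which is irreducible of dimension $N-1$, is generically finite over the dual variety. Its positive-dimensional fibres lie over a set of dimension at most $N-3$, which a general net avoids. So every $V_t$ has isolated singularities. By Lefschetz theory, all but finitely many $V_t$ are smooth or have a single node.

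Up to homotopy, $V_t$ is obtained from a nearby smooth fibre by attaching 5-cells along vanishing cycles [Mi]. So specialization is surjective onto $H_4(V_t)$ and $H_6(V_t)$. These groups are therefore spanned by algebraic cycles.

For a single node, the vanishing cycle has self-intersection 2, so it is nonzero and $H_5(V_t)=0$. Hence $H_5(V_t)=0$ for all but finitely many $t$.

**Step 2: $\alpha$ is nonzero over every dense open $U\subset\mathbb P^2$.** We may assume that $C=\mathbb P^2\setminus U$ is a curve. If $\alpha$ vanishes over $U$, it comes from $H_6(\mathcal V_C)$. Since $\alpha$ is nonzero of type $(4,2)$, it suffices to show that $H_6(\mathcal V_C)$ is spanned by algebraic cycles.

Remove finitely many points from $C$ to get a smooth affine curve $C^0$ over which $\nu$ is topologically locally trivial and $H_5(V_t)=0$. In the Leray spectral sequence with compact supports, only $H^2_c(C^0,R^4\nu_*\mathbb Q)$ contributes to $H^6_c(\mathcal V_{C^0})$. Dually, $H_6^{BM}(\mathcal V_{C^0})$ is the sum, over the components of $C^0$, of the monodromy invariants in $H_4(V_t)$.

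An invariant class is algebraic on a very general fibre of its component. Spread out a representing cycle over a finite cover, push it forward, and divide by the degree. This shows that $H_6^{BM}(\mathcal V_{C^0})$ is spanned by algebraic cycles. The same holds for $H_6(\mathcal V_C)$, by Step 1 and the exact sequence
$$\bigoplus_{t\in C\setminus C^0}H_6(V_t)\to H_6(\mathcal V_C)\to H_6^{BM}(\mathcal V_{C^0}).$$

**Step 3: the contradiction.** Suppose that the very general $\mathrm{Bl}_SV_t$ is not bad. Choose an irreducible affine surface $B$, étale over the locus of smooth fibres, and cycles on $\mathcal V_B$ that restrict to a basis of the cohomology of each fibre. For such a cycle $\mathcal T$, of codimension $c$, consider
$$\nu_*(\alpha\cup[\mathcal T])=\mathrm{pr}_{B*}\big(\omega\cup[\mathcal T|_{B\times S}]\big)\in H^{2c-2}(B).\tag{5}$$
This vanishes for $c=0$ by degree, for $c=1$ by Hodge type, and for $c\ge3$ because $B$ is an affine surface.

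For $c=2$, let $h$ be the hyperplane class. Choose $\lambda\in\mathbb Q$ so that $\mathcal T'=\mathcal T-\lambda h^2$ has degree zero on $S$. Let $f:\mathcal X\to\mathcal V_B$ be the blow-up along $B\times S$, with exceptional divisor $\mathcal E$. Then
$$\mathcal E\cdot f^*\mathcal T'=\epsilon(\mathcal T'|_{B\times S})$$
is homologically trivial on the fibres. By Lemma 2, its class vanishes after shrinking $B$. Since $\epsilon$ is injective, $[\mathcal T|_{B\times S}]=\lambda h^2$. As $\omega\cup h^2=0$ on $S$, the class (5) vanishes in this case too.

The Leray–Hirsch theorem and Poincaré duality on the fibres now give $\alpha=0$ on $\mathcal V_B$. Taking the trace contradicts Step 2. ∎

### Application

Seven families have the form $\mathrm{Bl}_SV_t$ directly from their equations. The last three fivefolds below carry the Segre embedding.

| Family | $W$ |
|---|---|
| K3-25 | a codimension 3 linear section of $\mathrm{Gr}(2,6)$ |
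| K3-26 | a hyperplane section of $\mathrm{LG}(3,6)$ |
| K3-28 | the $G_2$-fivefold, the zero locus of $\mathcal Q^*(1)$ on $\mathrm{Gr}(2,7)$ |
| K3-30 | $\mathbb P^5$, embedded by quadrics |
| K3-46 | the zero locus of $\mathcal Q_{\mathbb P^3}(0,1)$ on $\mathbb P^3\times\mathbb P^5$ |
| K3-47 | a divisor of bidegree $(1,1)$ in $\mathbb P^3\times\mathbb P^3$ |
| K3-49 | $\mathbb P^2\times Q^3$ |

Adjunction gives $K_W=\mathcal O(-3)$ in each row. The hypothesis on Hodge numbers holds because $X=\mathrm{Bl}_SV_t$ is of K3 type and $H^*(X)=H^*(V_t)\oplus H^{*-2}(S)$. So Proposition 4 applies.

### The family K3-24

Here $X$ is the blow-up of $V$ along the base locus of a pencil of hyperplane sections, where $V\subset\mathrm{Gr}(2,5)$ is a zero locus of the ample bundle $\mathcal F=\mathcal U^*(1)$. We have $K_V=-2h$ and $h^4=12$. Sommese's Lefschetz theorem gives $\operatorname{Pic}V=\mathbb Zh$. By Mukai's classification [BKM, Theorem 1.1], such a fourfold is a transverse linear section of the spinor tenfold.

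Proposition 4 applies to five-dimensional linear sections of the spinor tenfold, which has index 8. It remains to check that a very general $V$ is a very general linear section.

Let $T$ be the tangent bundle of $\mathrm{Gr}(2,5)$. The following bundles have no cohomology by Bott's theorem, since adding $(4,3,2,1,0)$ to each weight produces a repeated entry.

| Bundle | Weights |
|---|---|
| $T\otimes\mathcal F^*$ | $(0,-2,0,0,-1)$ and $(-1,-1,0,0,-1)$ |
| $T(-3)$ | $(-2,-3,0,0,-1)$ |
| $\mathcal End_0(\mathcal F)$ | $(1,-1,0,0,0)$ |
| $\mathcal F(-3)$ | $(-1,-2,0,0,0)$ |
| $\mathcal F^*(1)$ | $(0,-1,0,0,0)$ |
| $\mathcal O(-2)$ | $(-2,-2,0,0,0)$ |

The Koszul resolution $0\to\mathcal O(-3)\to\mathcal F^*\to\mathcal O\to\mathcal O_V\to0$ then gives $H^1(T|_V)=0$. It also shows that all sections of $\mathcal F|_V$ and of $\mathcal O_V(1)$ extend to the Grassmannian. Hence the Kodaira–Spencer map $H^0(\mathcal F)\to H^1(T_V)$ is surjective, and the family of zero loci is complete.

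Let $B_1$ parametrize the smooth zero loci and $B_2$ the smooth four-dimensional spinor sections. Both are irreducible. Let $Z\to B_1\times B_2$ be the scheme of isomorphisms between their members. Mukai's theorem says that $Z\to B_1$ is surjective. Completeness gives a local analytic section of $Z\to B_2$ through every point of $Z$. So some component of $Z$ dominates both $B_1$ and $B_2$.

Both embeddings of $V$ are given by the complete linear system $|h|$, so the pencils also correspond. Hence the very general member of K3-24 is bad. This completes the proof of (B). ∎
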